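\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{subsection}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\ty}{\widetilde{y}}
\newcommand{\tz}{\widetilde{z}}
\newcommand{\tf}{\widetilde{f}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ten}{Ten}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[subsection]
\newtheorem{exa}[Def]{Example}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
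\newtheorem{cor}[Def]{Corollary}

\begin{document}

\title{Smith theory for modular functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be the Reshetikhin--Turaev modular functor of a modular category in characteristic $p$, and let a finite $p$-group $P$ act on a surface $\Sigma$. In the first part of the paper we prove a localization theorem: $V(\Sigma)$ is an endo-permutation $P$-module, and its multiplicity space at the vertex $P$ is a Frobenius twist of $V(\Sigma/P)$, compatibly with mapping class groups. The branch points are labelled by Galois conjugates of the original labels. When $P$ has order $p$, this computes the Tate cohomology of $V(\Sigma)$ in every degree. In the second part we prove, for odd $p$, a fixed point formula for the class of $V(\Sigma)$ in the Dade group of $P$. Its local terms are given by the Galois signs of the $S$-matrix.
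\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Quantum invariants of periodic objects satisfy congruences. Murasugi \cite{Mu88} related the Jones polynomial of a link of prime period $p$ to the $p$th power of the Jones polynomial of its quotient. Congruences for periodic $3$-manifolds were obtained in \cite{Gi99,GKP02,CL04}. In classical topology, the congruence between the Euler characteristics of a space and of its fixed point set is explained by Smith theory, that is, by an isomorphism in Tate cohomology. Localization theorems of this kind are known in Floer theory \cite{SS10} and in Khovanov homology \cite{SZ24}.

The Reshetikhin--Turaev invariants come with vector spaces $V(\Sigma)$ attached to surfaces, on which mapping class groups act projectively. This leads to two problems about a finite $p$-group $P$ acting on $\Sigma$, with coefficients of characteristic $p$.
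\begin{enumerate}[(A)]
\item Is there a Smith theory for these spaces? That is, can one recover the quantum representation attached to $\Sigma/P$ from the $P$-module $V(\Sigma)$?
\item What is the isomorphism type of the $P$-module $V(\Sigma)$? A character formula cannot answer this, since Brauer characters of $p$-groups record only dimensions.
\end{enumerate}
We solve (A) for all modular categories, all surfaces and all finite $p$-groups. We solve (B) when $p$ is odd and the space of the quotient is nonzero. We have not seen these problems stated in print, and we know of earlier answers only for trivial covers and for pointed categories.

Throughout, $k$ is an algebraically closed field of characteristic $p>0$.

\subsection{The Localization Theorem}
Our answer to (A) is Theorem~\ref{thm:main}. It has the following features.
\begin{enumerate}[(A)]
\item If $|P|=p$, then for every $i\in\ZZ$ there is an isomorphism
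\[
\widehat H^i(P,V(\Sigma))\cong V(\Sigma/P)^{(1)}
\]
of projective representations of the symmetric mapping class group. The superscript denotes the Frobenius twist.
\item The quotient carries labels even when $\Sigma$ has none. The Frobenius map induces a permutation $F$ of the simple objects, and an unmarked point with stabilizer of order $p^b$ descends to a point labelled $F^{-b}(\one)$.
\item A symmetry of order $p$ has exactly $\dim V(\Sigma/P)$ Jordan blocks of size less than $p$. Either all of them have size $1$ or all have size $p-1$, and an explicit sign decides which.
\end{enumerate}
Table~\ref{tab} lists some special cases.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Cover, with $|P|=p$ & $V(\Sigma)$ & $V(\Sigma/P)$\\
\hline
Trivial cover & $V^{\otimes p}$ & $V$\\
Any cover, pointed category & Weil representation & Weil representation\\
Rotation of a sphere & $\Hom(\one,x^{\otimes p})$ & $\Hom(\one,u\otimes x\otimes u)$\\
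Hyperelliptic cover, $p=2$ & $V(\Sigma_g)$ & $\Hom(\one,u^{\otimes(2g+2)})$\\
\hline
\end{tabular}
\caption{Instances of the localization theorem. Here $u=F^{-1}(\one)$.}
\label{tab}
\end{table}

The closest earlier results are the following.
(1) The congruences of \cite{Gi99,GKP02,CL04} concern numerical invariants. We use an idea that is common in their proofs: when a skein relation is applied along a whole orbit, the asymmetric terms cancel modulo $p$.
(2) In characteristic zero, the permutation $F$ and the accompanying signs appear in work of Coste and Gannon \cite{CG94}. Bantay \cite{Ba03} related them to cyclic permutation orbifolds, and traces of periodic mapping classes are computed in \cite{NS10,An13}. These results determine characters. They do not determine Tate cohomology, or the action of mapping classes on it.
(3) Gilmer and Masbaum \cite{GM07} study integral lattices at the prime dividing the order of the root of unity. At that prime the category does not remain modular, and our results do not apply.
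(4) Treumann and Venkatesh \cite{TV16} identify Tate cohomology by letting an algebra act on it through a Brauer homomorphism. We apply this method to skein algebras.

\subsection{A Fixed Point Formula}
The localization theorem shows that $V(\Sigma)$ is an endo-permutation module in the sense of Dade \cite{Da78}. When $V(\Sigma/P)\neq0$, it therefore has a class in the Dade group of $P$. Theorem~\ref{thm:dade} shows that this class has finite order. For odd $p$ it expresses the class as a sum of explicit contributions of the branch points. Together with the dimensions of the spaces $V(\Sigma/Q)$ for $Q\leq P$, this determines the module $V(\Sigma)$. For $p=2$ we do not obtain a formula for the class.

\subsection{}
Section~\ref{sec:pre} collects facts on modular functors and Brauer quotients. The localization theorem is stated in Section~\ref{sec:loc}, illustrated in Section~\ref{sec:ex}, and proved in Section~\ref{sec:proof}. Section~\ref{sec:dade} contains the fixed point formula. Appendix~\ref{sec:app} verifies, in characteristic $p$, the decomposition of the skein algebra that we use.

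\section{Preliminaries}\label{sec:pre}

\subsection{Modular Categories}
Let $\cC$ be a modular category over $k$, that is, a ribbon fusion category whose matrix $(S_{xy})$ of Hopf link invariants is invertible. Let $\Lambda$ be the set of isomorphism classes of simple objects, let $d_x$ be the dimension of $x$, and put $\Delta=\sum_x d_x^2$. By \cite[Chapter II]{Tu94}, the elements $d_x$ and $\Delta$ are nonzero, and
\begin{equation}\label{eq:orth}
\sum_{x\in\Lambda}S_{xy}S_{x^*z}=\Delta\,\delta_{yz}.
\end{equation}
Fix a square root $D$ of $\Delta$, and set $s_y=d_y/D$. The maps $\chi_y(x)=S_{xy}/d_y$ are distinct ring homomorphisms $K_0(\cC)\to k$. There are $|\Lambda|$ of them, so there are no others.

\begin{lem}\label{lem:F}
There is a unique permutation $F$ of $\Lambda$ such that $\chi_{Fy}(x)=\chi_y(x)^p$ for all $x,y$. The element
\[
\varepsilon(y):=s_y^p/s_{Fy}
\]
is $\pm1$. Moreover, $F(y^*)=(Fy)^*$ and $\varepsilon(y^*)=\varepsilon(y)$.
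\end{lem}
\begin{proof}
The Frobenius automorphism of $k$ permutes the ring homomorphisms $K_0(\cC)\to k$, which defines $F$. By \eqref{eq:orth}, $s_y^{-2}=\sum_x\chi_y(x)\chi_y(x^*)$. Taking $p$th powers gives $s_y^{2p}=s_{Fy}^2$. The last assertions follow from $\chi_{y^*}(x)=\chi_y(x^*)$ and $d_{y^*}=d_y$.
\end{proof}

For a vector space $U$, let $U^{(a)}$ be its base change along $\lambda\mapsto\lambda^{p^a}$. An endomorphism $u$ of $U$ induces an endomorphism $u^{(a)}$ of $U^{(a)}$, whose matrix entries are the $p^a$th powers of those of $u$.

\subsection{Skein Algebras}\label{sec:skein}
Unless it is called closed, a \emph{surface} is compact and oriented, and each of its components has nonempty boundary. A \emph{labelling} of $X$ is a map $y$ from the set of boundary circles to $\Lambda$. Cap each boundary circle $i$ by a disc with one point marked $y_i$, and let $V(X,y)$ be the Reshetikhin--Turaev space of the resulting closed surface. This construction takes disjoint unions to tensor products. If $X$ is connected of genus $g$, with $n$ boundary circles, then
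\begin{equation}\label{eq:V}
V(X,y)\cong\Hom(\one,y_1\otimes\dots\otimes y_n\otimes K^{\otimes g}),\qquad K=\bigoplus_{x\in\Lambda}x\otimes x^*.
\end{equation}

For an oriented $3$-manifold $M$, the skein module $\Sk(M)$ is spanned by the isotopy classes of $\cC$-coloured ribbon graphs in the interior of $M$. The relations are $\sum_jc_j\Gamma_j=0$ whenever the $\Gamma_j$ agree outside a ball and the morphisms $f_j$ that they define inside the ball satisfy $\sum_jc_jf_j=0$. Stacking makes $A(X):=\Sk(X\times[0,1])$ an algebra. We use the following standard facts; see \cite[Chapters IV and V]{Tu94}, \cite{BK01} and \cite{Wa06}.

\begin{enumerate}[(M1)]
\item Let $H$ be a disjoint union of handlebodies, with a ribbon graph $G$ as spine. Colour each edge of $G$ by an element of $\Lambda$, and each vertex by an element of a fixed basis of the corresponding morphism space. The graphs so obtained form a basis of $\Sk(H)$, which we normalize to contain the empty graph $\varnothing$. The TQFT identifies $\Sk(H)$ with $V(\partial H)$, compatibly with the insertion of graphs in a collar of $\partial H$.
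\item Graphs in the cylinder give an algebra homomorphism $Z_y:A(X)\to\End V(X,y)$. Let $\gamma_i(x)$ be the curve parallel to the boundary circle $i$, coloured $x$ and framed by $X$. With a suitable orientation convention, it acts by the scalar $\chi_{y_i}(x)$. A diffeomorphism $f$ that preserves the orientation and the labelling acts by an operator $\rho(f)$, defined up to a scalar, with
\[
\rho(f)Z_y(\Gamma)\rho(f)^{-1}=Z_y(f\Gamma).
\]
\item Removing a disc and labelling the new circle by $\one$ does not change $V$. If the surface $X'$ is obtained from $X$ by gluing boundary circles in pairs, then $V(X',y')\cong\bigoplus_yV(X,y)$ as $A(X)$-modules. Here $y$ runs over the extensions of $y'$ that assign dual labels to glued circles.
\end{enumerate}

For $u\in A(X)$, let $t(u)$ be the coefficient of $\varnothing$ in the basis (M1). Write $e(X)$ for the Euler characteristic of $X$.

\begin{prop}\label{prop:wedd}
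The maps $Z_y$ induce an isomorphism $A(X)\cong\bigoplus_y\End V(X,y)$. Moreover,
\begin{equation}\label{eq:t}
t(u)=D^{e(X)}\sum_y\Big(\prod_is_{y_i}\Big)\tr Z_y(u).
\end{equation}
\end{prop}

This is well known in characteristic zero; compare \cite{Ro94,AS96}. A proof over $k$ is given in Appendix~\ref{sec:app}.

\subsection{Brauer Quotients}\label{sec:br}
A reference for this subsection is \cite{Th95}. Let a finite $p$-group $P$ act on a finite-dimensional algebra $A$. The \emph{Brauer quotient} is the algebra
\[
A(P)=A^P\Big/\sum_{Q<P}\Tr_Q^P(A^Q),\qquad \Tr_Q^P(u)=\sum_{g\in P/Q}gu,
\]
where $Q$ runs over the proper subgroups. Let $\Br:A^P\to A(P)$ be the quotient map. If $P$ permutes a basis of $A$, then the images of the fixed basis elements form a basis of $A(P)$. A $P$-invariant linear form on $A$ vanishes on the kernel of $\Br$, because $p$ divides $|P:Q|$.

Suppose that $A=\End U$. Since $H^1(P,k^\times)=H^2(P,k^\times)=0$, there is a unique $kP$-module structure on $U$ that induces the action on $A$. One calls $U$ an \emph{endo-permutation module} if $P$ permutes a basis of $\End U$. Recall that a direct summand of a permutation $kP$-module is again a permutation module.

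\begin{lem}\label{lem:cap}
Suppose that $(\End U)(P)$ is isomorphic to the algebra of $d\times d$ matrices. If $d=0$, then no indecomposable summand of $U$ has vertex $P$. If $d>0$, then up to isomorphism exactly one indecomposable summand $L$ has vertex $P$. It occurs with multiplicity $d$, and
\[
\tr_U(u)=\dim L\cdot\tr(\Br u)\qquad(u\in\End_{kP}U).
\]
\end{lem}
\begin{proof}
By Higman's criterion, a primitive idempotent $j$ of $\End_{kP}U$ has $\Br j\neq0$ if and only if $jU$ has vertex $P$. A surjection of finite-dimensional algebras induces a bijection from the conjugacy classes of primitive idempotents outside its kernel to the conjugacy classes of primitive idempotents of its image. This gives the statements about summands. The form $\tr_U$ is $P$-invariant, so it descends to a trace on the matrix algebra. It is therefore a multiple of the matrix trace, and evaluation at $j$ gives the factor $\dim L$.
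\end{proof}

\section{The Localization Theorem}\label{sec:loc}

\subsection{The Definition}
From now on $P$ is a group of order $p^a$.

\begin{Def}
A \emph{labelled $P$-surface} is a surface $\tX$ with a free orientation-preserving action of $P$ and a $P$-invariant labelling $\ty$. Let $\pi:\tX\to X=\tX/P$ be the projection. For each boundary circle $i$ of $X$, choose a circle $j$ above it. Its stabilizer $C_i$ is cyclic, say of order $p^{b_i}$. The \emph{quotient labelling} of $X$ is
\begin{equation}\label{eq:label}
y_i=F^{-b_i}(\ty_j).
\end{equation}
\end{Def}

The map $\ty\mapsto y$ is a bijection from the invariant labellings of $\tX$ to the labellings of $X$. Every faithful orientation-preserving action of $P$ on a closed connected surface, with invariant marked points, gives a labelled $P$-surface. Indeed, one removes discs around a nonempty finite invariant set that contains the marked points and the points with nontrivial stabilizer, and one gives the unmarked points the label $\one$.

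Write $\tV=V(\tX,\ty)$ and $V=V(X,y)$. The group $P$ acts on $A(\tX)$. By (M2), it permutes the summands in Proposition~\ref{prop:wedd} as it permutes the labellings. Hence it acts on $\End\tV$, and $\tV$ is a $kP$-module by Section~\ref{sec:br}. This is the unique linear lift of the quantum representation of $P$.

\subsection{The Main Theorem}
The following theorem will be proved in Section~\ref{sec:proof}.

\begin{thm}\label{thm:main}
Let $(\tX,\ty)$ be a labelled $P$-surface.
\begin{itemize}
\item[(a)] $\tV$ is an endo-permutation $kP$-module.
\item[(b)] There is a unique algebra isomorphism
\[
\Phi:\End(V^{(a)})\longrightarrow(\End\tV)(P)
\]
such that $\Phi(Z_y(\Gamma)^{(a)})=\Br Z_{\ty}(\pi^{-1}\Gamma)$ for every coloured ribbon graph $\Gamma$ in $X\times[0,1]$. It is equivariant for all diffeomorphisms of $\tX$ that normalize $P$ and preserve the orientation and the labelling.
\item[(c)] If $V=0$, then no indecomposable summand of $\tV$ has vertex $P$. If $V\neq0$, there is exactly one such summand $L$ up to isomorphism. Its multiplicity is $\dim V$, and
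\begin{equation}\label{eq:sign}
\dim L\equiv\varepsilon(\tX):=\prod_i\prod_{m=0}^{b_i-1}\varepsilon(F^my_i)\pmod p.
\end{equation}
\end{itemize}
\end{thm}

\subsection{Consequences}
Call a diffeomorphism $\tf$ of $\tX$ \emph{symmetric} if it commutes with $P$ and preserves the orientation and the labelling. Let $f$ denote the diffeomorphism that it induces on $X$. The operator $\rho(\tf)$ commutes with $P$ up to a character $P\to k^\times$. Such a character is trivial, so $\rho(\tf)\in\End_{kP}\tV$.

\begin{cor}\label{cor:eig}
Let $\tf$ be symmetric and $V\neq0$. Then $\Br\rho(\tf)=c\,\Phi(\rho(f)^{(a)})$ for some $c\in k^\times$. Consequently:
\begin{itemize}
\item[(a)] if $\lambda$ is an eigenvalue of $\rho(f)$, then $c\lambda^{|P|}$ is an eigenvalue of $\rho(\tf)$;
\item[(b)] if $\rho(\tf)^n$ is a scalar, then so is $\rho(f)^n$;
\item[(c)] for every coloured ribbon graph $\Gamma$ in $X\times[0,1]$,
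\[
\tr\big(\rho(\tf)Z_{\ty}(\pi^{-1}\Gamma)\big)=c\,\varepsilon(\tX)\,\tr\big(\rho(f)Z_y(\Gamma)\big)^{|P|}.
\]
\end{itemize}
\end{cor}
\begin{proof}
By equivariance, $\Br\rho(\tf)$ and $\Phi(\rho(f)^{(a)})$ induce the same inner automorphism of a matrix algebra, so they are proportional. Parts (a) and (b) hold because $\Br$ is an algebra homomorphism. Part (c) follows from Lemma~\ref{lem:cap} and \eqref{eq:sign}.
\end{proof}

Part (c) is a congruence of Murasugi type for graph invariants in mapping tori. For $P$ of order $p$, let $J_n$ be the indecomposable $kP$-module of dimension $n\le p$.

\begin{cor}\label{cor:tate}
Let $|P|=p$. Then $\tV$ is the direct sum of a free module and $\dim V$ copies of $J_n$, where $n=1$ if $\varepsilon(\tX)=1$ and $n=p-1$ otherwise. For every $i\in\ZZ$, there is an isomorphism
\[
\widehat H^i(P,\tV)\cong V^{(1)}
\]
under which $Z_{\ty}(\pi^{-1}\Gamma)$ acts as $Z_y(\Gamma)^{(1)}$, and a symmetric $\tf$ acts as $\rho(f)^{(1)}$ up to a scalar.
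\end{cor}
\begin{proof}
The modules with vertex $P$ are $J_1,\dots,J_{p-1}$, so the first statement is Theorem~\ref{thm:main}(c). Each of these modules has one-dimensional Tate cohomology in every degree. Hence $\dim\widehat H^i(P,\tV)=\dim V$. Transfers from the trivial subgroup act as zero on Tate cohomology. Thus $\widehat H^i(P,\tV)$ is a unital module over $(\End\tV)(P)\cong\End(V^{(1)})$. By its dimension, it is the standard module. Now apply Corollary~\ref{cor:eig}.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Trivial Covers}
If $\tX=P\times X$, then $\tV=V^{\otimes P}$, with $P$ permuting the factors. For $|P|=p$, Corollary~\ref{cor:tate} is the classical isomorphism $\widehat H^0(P,V^{\otimes p})\cong V^{(1)}$.

\subsection{Pointed Categories}
Let $\ell\neq p$ be an odd prime, and let $\cC$ be given by a nondegenerate quadratic form on $\ZZ/\ell$. Then $Fy=py$, $d_y=1$ and $\Delta=\ell$. For odd $p$, every $\varepsilon(y)$ equals the Legendre symbol $\big(\frac{\ell}{p}\big)$. The spaces $V$ are Weil representations, and in this case the theorem is part of the classical theory of coprime actions on extraspecial groups; see \cite{Is73,Da78}.

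\subsection{Rotations of a Sphere}
Let $P$ be generated by a rotation of order $p$ of the sphere, and mark one free orbit by $x$. Put $u=F^{-1}(\one)$. The two poles descend to points labelled $u$, so $\varepsilon(\tX)=\varepsilon(u)^2=1$. Therefore the normalized rotation makes $\Hom(\one,x^{\otimes p})$ a permutation module with exactly $\dim\Hom(\one,u\otimes x\otimes u)$ trivial summands. This refines the $p$th Frobenius--Schur indicator of $x$, which sees only the trace of the rotation.

\subsection{The $SO(3)$ Theory}
Let $r\geq5$ be odd and prime to $p$, and let $q\in k$ be a primitive $r$th root of unity. The $SO(3)$ category \cite{BHMV95} has self-dual simple objects $0,2,\dots,r-3$. The product $m\otimes n$ is the sum of all even $c$ with
\[
|m-n|\leq c\leq\min(m+n,\,2r-4-m-n),
\]
and
\[
\chi_n(m)=\frac{q^{(m+1)(n+1)}-q^{-(m+1)(n+1)}}{q^{n+1}-q^{-(n+1)}}.
\]
Thus $F$ is determined by $F(n)+1\equiv\pm p(n+1)\pmod r$.

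\begin{exa}
Let $r=5$ and $p=3$. Then $F$ exchanges $0$ and $2$. With $d=d_2$ we have $d^2=d+1$, so
\[
\varepsilon(2)=d^3/\Delta=(2d+1)/(d+2)=-1.
\]
Consider the rotation of order $3$ of the hexagonal torus. It has three fixed points, so $\varepsilon(\tX)=-1$ and $V=\Hom(\one,2\otimes2\otimes2)$ has dimension one. Hence the rotation acts on the two-dimensional space of the torus by a single Jordan block.
\end{exa}

\begin{exa}
Let $p=2$. Then $u=F^{-1}(0)$ is the even one of $(r-3)/2$ and $(r-1)/2$. By the fusion rules, $u\otimes u$ contains every simple object exactly once. Hence
\[
\dim\Hom(\one,u^{\otimes6})=\sum_{l,m,n}\dim\Hom(\one,l\otimes m\otimes n)=\dim V(\Sigma_2),
\]
where $\Sigma_2$ is the closed surface of genus two and the last equality is (M1) for the theta graph. Apply Corollary~\ref{cor:tate} to the hyperelliptic involution. There is no room for a free summand. Every mapping class of $\Sigma_2$ has a symmetric representative \cite{BH73}. So, for every $r$ as above, the quantum representation of genus two in characteristic $2$ is projectively isomorphic to the Frobenius twist of the representation attached to a sphere with six points labelled $u$.
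\end{exa}

\section{Proof of the Localization Theorem}\label{sec:proof}

We first compute the Brauer quotient of the whole skein algebra, and then match the simple summands on the two sides.

\subsection{Lifting Graphs}
Taking preimages does not preserve skein relations, but it does so modulo transfers.

\begin{lem}\label{lem:N}
There is an additive map $N:A(X)\to A(\tX)(P)$ such that $N(\lambda u)=\lambda^{|P|}N(u)$ for $\lambda\in k$, and $N(\Gamma)=\Br(\pi^{-1}\Gamma)$ for every coloured ribbon graph $\Gamma$.
\end{lem}
\begin{proof}
Let $\sum_jc_j\Gamma_j=0$ be a skein relation supported in a ball $B$, with associated morphisms $f_j$. We must show that $\sum_jc_j^{|P|}\Br(\pi^{-1}\Gamma_j)=0$.

The preimage of $B$ is a disjoint union of balls $g\widetilde B$ for $g\in P$. Given morphisms $(\phi_g)_{g\in P}$ in the same space as the $f_j$, let $\mu((\phi_g))\in A(\tX)$ be the graph that agrees with $\pi^{-1}\Gamma_j$ outside these balls and has a coupon $\phi_g$ in $g\widetilde B$. Then $\mu$ is multilinear, and
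\[
h\cdot\mu((\phi_g)_g)=\mu((\phi_{h^{-1}g})_g)\qquad(h\in P).
\]
Put $\nu(\phi)=\Br\mu(\phi,\dots,\phi)$. Clearly $\nu(\lambda\phi)=\lambda^{|P|}\nu(\phi)$.

Expand $\mu(\phi+\phi',\dots,\phi+\phi')$ as a sum over the subsets of $P$ on which $\phi$ is chosen. Only the empty set and $P$ are invariant under translation. The remaining terms group into transfers from proper subgroups. Hence $\nu$ is additive. Since $\Br(\pi^{-1}\Gamma_j)=\nu(f_j)$, we obtain
\[
\sum_jc_j^{|P|}\Br(\pi^{-1}\Gamma_j)=\nu\Big(\sum_jc_jf_j\Big)=0.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:N}
The algebra $A(\tX)$ has a basis permuted by $P$. The map $N$ induces an algebra isomorphism $A(X)^{(a)}\to A(\tX)(P)$. The form $t$ of $A(\tX)$ descends to a form $\widetilde t$ on $A(\tX)(P)$, and
\begin{equation}\label{eq:tN}
\widetilde t(N(u))=t(u)^{|P|}.
\end{equation}
\end{prop}
\begin{proof}
Choose a ribbon graph spine $G$ of $X$ and bases of the morphism spaces at its vertices. Then $\pi^{-1}G$ is a spine of $\tX$, and $P$ acts freely on its vertices and on its edges. At each of its vertices, use the bases chosen at the image vertex. The resulting basis (M1) of $A(\tX)$ is permuted by $P$. A basis element is fixed exactly when its colouring is constant on orbits, that is, when it is the preimage of a basis element of $A(X)$.

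Thus $N$ maps a basis of $A(X)$ bijectively onto a basis of $A(\tX)(P)$. It is multiplicative and unital, since taking preimages commutes with stacking. The coefficient of $\varnothing$ is a $P$-invariant form, so it descends to the Brauer quotient. Finally, \eqref{eq:tN} holds on basis elements, and both sides are additive and homogeneous of degree $|P|$.
\end{proof}

\subsection{Proof of Parts (a) and (b)}
By Proposition~\ref{prop:wedd}, $\End\tV$ is a $P$-stable direct summand of the permutation module $A(\tX)$. This proves (a).

Consider an orbit of labellings of $\tX$, and a labelling in it with stabilizer $Q<P$. An invariant element of the sum of the corresponding summands of $A(\tX)$ is the transfer from $Q$ of one of its components. So these summands do not contribute to the Brauer quotient, and Proposition~\ref{prop:N} gives an isomorphism
\begin{equation}\label{eq:blocks}
\bigoplus_z\End\big(V(X,z)^{(a)}\big)\xrightarrow{\ \sim\ }\bigoplus_{\tz\ \mathrm{invariant}}\big(\End V(\tX,\tz)\big)(P).
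\end{equation}

Let $1_z\in A(X)$ be the identity of the summand $z$. Suppose that $N(1_z)$ has a nonzero component in the summand $\tz$. Apply $N$ to the relation
\[
\gamma_i(x)\,1_z=\chi_{z_i}(x)\,1_z.
\]
The preimage of $\gamma_i(x)$ is the union of the curves $\gamma_j(x)$, where $j$ runs over the $p^{a-b_i}$ circles above $i$. These circles all have the same label. Comparing components in the summand $\tz$, we find
\[
\chi_{\tz_j}(x)^{p^{a-b_i}}=\chi_{z_i}(x)^{p^a}\qquad(x\in\Lambda).
\]
Since the Frobenius map is injective, this says that $\tz_j=F^{b_i}(z_i)$. Hence $z$ is the quotient labelling of $\tz$.

The isomorphism \eqref{eq:blocks} is therefore block diagonal with respect to the bijection \eqref{eq:label}, and each of its blocks is an isomorphism. The block belonging to $\ty$ is $\Phi$. It is unique because the operators $Z_y(\Gamma)$ span $\End V$. It is equivariant because $\pi^{-1}(f\Gamma)=\tf(\pi^{-1}\Gamma)$ whenever $\tf$ normalizes $P$ and induces $f$.\qed

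\subsection{Proof of Part (c)}
By (b) and Lemma~\ref{lem:cap}, only \eqref{eq:sign} remains to be proved. Let $u\in A(X)$ be an idempotent of rank one in the summand $\End V$. Choose $\widetilde u\in(\End\tV)^P\subseteq A(\tX)$ with $\Br\widetilde u=N(u)$. By Lemma~\ref{lem:cap}, the trace of $\widetilde u$ on $\tV$ is $\dim L$. Substituting \eqref{eq:t} into both sides of \eqref{eq:tN} gives
\[
D^{e(\tX)}\Big(\prod_js_{\ty_j}\Big)\dim L=\Big(D^{e(X)}\prod_is_{y_i}\Big)^{|P|}.
\]
The powers of $D$ cancel, because $e(\tX)=|P|\,e(X)$. Hence, in $k$,
\[
\dim L=\prod_i\Big(s_{y_i}^{p^{b_i}}\big/s_{F^{b_i}y_i}\Big)^{p^{a-b_i}}.
\]
The signs $\pm1$ are fixed by the Frobenius map. So Lemma~\ref{lem:F} and induction give
\[
s_y^{p^b}=s_{F^by}\prod_{m=0}^{b-1}\varepsilon(F^my),
\]
and \eqref{eq:sign} follows.\qed

\section{The Class in the Dade Group}\label{sec:dade}

\subsection{}
An endo-permutation $kP$-module is \emph{capped} if it has an indecomposable summand with vertex $P$. This summand is unique up to isomorphism and is called the \emph{cap}. The Dade group $\mathcal D(P)$ consists of the classes $[U]$ of capped modules, two modules being identified when their caps are isomorphic. Addition is given by the tensor product, and a capped permutation module has class $0$. We use the following results.
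\begin{enumerate}[(D1)]
\item For $Q\leq P$, tensor induction defines a homomorphism $\Ten_Q^P:\mathcal D(Q)\to\mathcal D(P)$; see \cite{BT00}.
\item Let $C$ be cyclic of order $p^b$, and let $C(m)$ be its subgroup of index $p^m$. Then $\mathcal D(C)$ is finite. If $p$ is odd, it is an $\mathbb F_2$-vector space with basis $[\Omega_1],\dots,[\Omega_b]$, where $\Omega_m$ is the kernel of the augmentation of $k[C/C(m)]$. The coefficient of $[\Omega_m]$ in $[U]$ vanishes if and only if the matrix algebra $(\End U)(C(m))$, with its action of $C(m-1)/C(m)$, defines the zero class. See \cite{Da78,BT00}.
\item If $p$ is odd, the torsion subgroup of $\mathcal D(P)$ is annihilated by $2$; see \cite{CT05}.
\end{enumerate}

Call a labelled $P$-surface \emph{capped} if $V(X,y)\neq0$. By Theorem~\ref{thm:main}, it then has a class $[\tX]:=[\tV]\in\mathcal D(P)$. For $p$ odd, $C$ cyclic of order $p^b$ and $x\in\Lambda$, define
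\[
\omega(C,x)=\sum_{\substack{1\leq m\leq b\\ \varepsilon(F^{m-1}x)=-1}}[\Omega_m]\ \in\ \mathcal D(C).
\]

\begin{thm}\label{thm:dade}
Let $(\tX,\ty)$ be a capped labelled $P$-surface. Then $[\tX]$ has finite order. If $p$ is odd, then
\[
[\tX]=\sum_i\Ten_{C_i}^P\omega(C_i,y_i),
\]
where $i$ runs over the boundary circles of $X$. In particular, for odd $p$ the cap of $\tV$ is self-dual, and it is trivial if all $C_i$ are trivial.
\end{thm}

\subsection{Gluing}
We record how the class behaves under cutting and pasting.

\begin{lem}\label{lem:glue}
The following operations preserve capped labelled surfaces.
\begin{itemize}
\item[(a)] Disjoint union. It adds the classes.
\item[(b)] Induction $\tY\mapsto P\times_Q\tY$ from a subgroup $Q$. One has $[P\times_Q\tY]=\Ten_Q^P[\tY]$.
\item[(c)] Removal of a free orbit of discs, with label $\one$ on the new circles. It preserves the class.
\item[(d)] Equivariant gluing of two distinct orbits of boundary circles with dual labels, provided that every component retains some boundary. It preserves the class.
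\end{itemize}
\end{lem}
\begin{proof}
The module structure is determined by the action on the endomorphism algebra. So (a) and (b) follow because $V$ takes disjoint unions to tensor products, and (c) follows from (M3).

In (d), let $\tX'$ be the glued surface and $\tV'$ its space. The homomorphism $A(\tX)\to\End\tV'$ is $P$-equivariant. Let $j$ be the image of the identity of the summand $\End\tV$. Then $j$ is $P$-invariant, and by (M3) the map $\End\tV\to\End(j\tV')$ is an equivariant isomorphism. Hence $\tV$ is isomorphic to a direct summand of the $kP$-module $\tV'$, and the two modules have the same cap. The surface $\tX'$ is capped by Theorem~\ref{thm:main}(c).
\end{proof}

By (c), the proviso in (d) can always be arranged. Also by (c), we may speak of the class of a closed surface with a free $P$-action. Such a surface is always capped, by \eqref{eq:V}.

\begin{lem}\label{lem:free}
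If $\tX$ is capped and all $C_i$ are trivial, then $|P|\cdot[\tX]=0$.
\end{lem}
\begin{proof}
Let $\overline X$ be the surface $X$ with the opposite orientation and the dual labels. By \eqref{eq:V}, the trivial cover $P\times\overline X$ is capped. Its class is $0$, since it is induced from the trivial group. Glue it to $\tX$ along the whole boundary. This is possible because the cover is trivial over $\partial X$. We may thus assume that $\tX\to X$ is a $P$-cover of a closed surface.

The oriented bordism group $\Omega_2^{SO}(BP)\cong H_2(P,\ZZ)$ is annihilated by $|P|$. So the union of $|P|$ copies of $X$ bounds a compact oriented $3$-manifold $M$ over which the cover extends. We may assume that $M$ has no closed component. Choose a handle decomposition of $M$ on a collar of $\partial M$, with no $0$-handles and with the $1$-handles attached first. The union $H$ of the $2$-handles and $3$-handles is a disjoint union of handlebodies. Its boundary is obtained from $\partial M$ by removing pairs of discs and gluing the new circles. Let $\widetilde H$ be the cover of $H$. Lemma~\ref{lem:glue} gives
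\[
|P|\cdot[\tX]=[\partial\widetilde H].
\]

By (M1), $V(\partial\widetilde H)=\Sk(\widetilde H)$. The natural action of $P$ on $\Sk(\widetilde H)$ is compatible with its action on the skein algebra of the boundary, so it is the module structure of Section~\ref{sec:loc}. The lift of a spine of $H$ provides a basis that is permuted by $P$ and contains the fixed element $\varnothing$. Hence $[\partial\widetilde H]=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dade}}
Put $n=|P|$.

Step 1: we construct local models. For a boundary circle $i$ of $X$, let $h_i$ be the generator of $C_i$ given by the holonomy of the cover along $i$. Let $Y_i$ be a sphere with $n+1$ holes. Label the first $n$ circles by $y_i^*$. Label the last by a simple object $z_i$ with $\Hom(\one,(y_i^*)^{\otimes n}\otimes z_i)\neq0$. Since $h_i^n=1$, there is a $C_i$-cover $\tY_i\to Y_i$ with holonomy $h_i^{-1}$ along each of the first $n$ circles and trivial holonomy along the last. Label $\tY_i$ so that its quotient labelling is the given one. Then $\tY_i$ is a capped $C_i$-surface.

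Step 2: we prove that the order is finite. Take $n$ copies of $X$, and glue the $n$ copies of the circle $i$ to the first $n$ circles of $Y_i$, for every $i$. The holonomies along glued circles are mutually inverse. So the gluing lifts to an equivariant gluing of $n$ copies of $\tX$ to the surfaces $P\times_{C_i}\tY_i$. The labels upstairs are dual, because $F$ commutes with duality. All boundary circles of the resulting surface have trivial stabilizer. By Lemmas~\ref{lem:glue} and~\ref{lem:free},
\begin{equation}\label{eq:tors}
n\Big(n[\tX]+\sum_i\Ten_{C_i}^P[\tY_i]\Big)=0.
\end{equation}
By (D1) and (D2), $[\tX]$ has finite order.

Step 3: we compute the local terms. Let $p$ be odd. Then $n$ is odd, so \eqref{eq:tors} and (D3) give
\[
[\tX]=\sum_i\Ten_{C_i}^P[\tY_i].
\]
Fix $i$, write $C=C_i$, and let $1\leq m\leq b_i$. Apply Theorem~\ref{thm:main}(b) to the action of $C(m)$ on $\tY_i$. It identifies $(\End V(\tY_i))(C(m))$ with a Frobenius twist of $\End V(\tY_i/C(m))$, equivariantly for the group $C(m-1)/C(m)$ of order $p$. Frobenius twists do not change Jordan types.

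The quotient of $\tY_i/C(m)$ by this group is $\tY_i/C(m-1)$. Exactly $n$ of its boundary circles have nontrivial holonomy in this cover, and their label is $F^{m-1}(y_i^*)$. The sign \eqref{eq:sign} of the cover is therefore
\[
\varepsilon(F^{m-1}y_i^*)^n=\varepsilon(F^{m-1}y_i).
\]
By Corollary~\ref{cor:tate}, the cap of $V(\tY_i/C(m))$ for the group $C(m-1)/C(m)$ is trivial exactly when this sign is $1$. Now (D2) gives $[\tY_i]=\omega(C_i,y_i)$.

The last two assertions follow because duality is negation in $\mathcal D(P)$, and because $\omega(C,x)=0$ for trivial $C$.\qed

\subsection{}
We can now answer Problem (B).

\begin{cor}
Let $p$ be odd and let $(\tX,\ty)$ be capped. For $Q\leq P$, let $L_Q$ be the cap of the restriction to $Q$ of the class $\sum_i\Ten_{C_i}^P\omega(C_i,y_i)$. Then
\[
\tV\cong\bigoplus_R\big(\Ind_R^PL_R\big)^{\oplus m_R},
\]
where $R$ runs over the subgroups of $P$ up to conjugacy. The integers $m_R$ are the unique solution of the equations
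\[
\sum_Rm_R\,\big[\Res_Q^P\Ind_R^PL_R:L_Q\big]=\dim V(\tX/Q)\qquad(Q\leq P).
\]
Here the bracket denotes the multiplicity as a direct summand, and $\tX/Q$ has its quotient labelling.
\end{cor}
\begin{proof}
Let $U$ be an indecomposable summand of $\tV$ with vertex $R$. A source of $U$ is a summand of $\Res_R^P\tV$ with vertex $R$. By Theorem~\ref{thm:dade}, it is isomorphic to $L_R$. By Green's indecomposability theorem, $U\cong\Ind_R^PL_R$. The equations are Theorem~\ref{thm:main}(c) for the subgroups $Q$. By the Mackey formula, the bracket vanishes unless $Q$ is conjugate to a subgroup of $R$, and it is positive for $Q=R$. So the system is triangular with nonzero diagonal.
\end{proof}

\appendix
\section{The Decomposition of the Skein Algebra}\label{sec:app}

\subsection{Proof of Proposition~\ref{prop:wedd}}
Both assertions are compatible with disjoint unions. So let $X$ be connected, of genus $g$, with $n\geq1$ boundary circles. Let $\Sigma$ be the capped surface, let $H=X\times[0,1]$, and let $\tau$ be the Reshetikhin--Turaev invariant. We use the trace, surgery and gluing formulas of \cite[Chapters II--IV]{Tu94}, which are valid over $k$. Put
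\[
t'(u)=\sum_y\Big(\prod_id_{y_i}\Big)\tr Z_y(u).
\]

The trace of $Z_y(\Gamma)$ is the invariant of $\Sigma\times S^1$ containing $\Gamma$ and $n$ vertical circles coloured by $y$. Summing with the weights $\prod_id_{y_i}$ performs surgery on these circles, up to a nonzero scalar that is independent of $\Gamma$. The surgered manifold is
\[
M=(X\times S^1)\cup(\partial X\times D^2),
\]
which is the double of $H$. Thus $t'(\Gamma)$ is a fixed nonzero multiple of $\tau(M,\Gamma)$.

Each edge of a spine of $H$ meets an embedded sphere in $M$ exactly once, and this sphere misses the rest of the spine. The space of a sphere with one point labelled by a simple object $x\neq\one$ is zero. Hence $t'$ vanishes on every basis element (M1) other than $\varnothing$, and $t'=t'(\varnothing)\,t$. For any object $W$, we have $\sum_xd_x\dim\Hom(\one,W\otimes x)=d_W$. Since $d_K=\Delta$, formula \eqref{eq:V} gives
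\[
t'(\varnothing)=\sum_{y_1,\dots,y_{n-1}}\Big(\prod_{i<n}d_{y_i}^2\Big)\Delta^g=\Delta^{g+n-1}.
\]
As $e(X)=n-2(g+n-1)$, this proves \eqref{eq:t}.

The bilinear form $(u,v)\mapsto t'(uv)$ evaluates $u$ in one half of $M$ and $v$ in the other. By (M1) and the gluing formula, it is a nonzero multiple of the duality pairing between the spaces of $\partial H$ and $-\partial H$. So it is nondegenerate. If $Z_y(u)=0$ for all $y$, then $t'(uv)=0$ for all $v$, and hence $u=0$. Thus $\bigoplus_yZ_y$ is injective.

It remains to compare dimensions. The genus of $\partial H$ is $2g+n-1$. Using (M1), \eqref{eq:V} and the commutativity of $K_0(\cC)$, we obtain
\begin{align*}
\sum_y\big(\dim V(X,y)\big)^2
&=\sum_{y_1,\dots,y_{n-1}}\dim\End\big(y_1\otimes\dots\otimes y_{n-1}\otimes K^{\otimes g}\big)\\
&=\dim\Hom\big(\one,K^{\otimes(2g+n-1)}\big)=\dim A(X).
\end{align*}
Hence $\bigoplus_yZ_y$ is an isomorphism.\qed

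\end{document}
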